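\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\cy}{\mathbf{c}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Hlim}{H_{\mathrm{lim}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}

\begin{document}
\title[Hodge theory of fixed loci of O'Grady involutions]{Hodge theory of fixed loci of O'Grady involutions via nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

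\begin{abstract}
A hyperk\"ahler manifold of $\mathrm{K3}^{[n]}$-type with a polarization of square $2$ and divisibility $1$ carries an antisymplectic involution. We determine the Hodge numbers of its fixed locus for every $n$, as well as the Hodge--Deligne numbers of its limit when the manifold degenerates to the symmetric power of a K3 surface. Outside the middle degree the limit is pure and is governed by a partial theta function. In the middle degree the largest Jordan block of the monodromy has size $\lceil n/2 \rceil$. It follows that for $n \geq 3$ the Hodge structure of the very general fixed locus cannot be obtained from that of the ambient manifold by tensor operations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
The fixed locus of an antisymplectic involution of a hyperk\"ahler manifold is a Lagrangian submanifold. O'Grady \cite{OG} studied a series of such involutions which deform in $20$-dimensional families and exist in every dimension $2n$. For $n=1$ the fixed locus is a plane sextic. For $n=2$ it is the singular surface of an EPW sextic, whose invariants are computed in \cite{Fer}, see also \cite{Bea}.

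For larger $n$ much less is known. Flapan, Macr\`i, O'Grady and Sacc\`a proved that the fixed locus is connected \cite{FMOS1}, and they conjecture that it is of general type \cite{FMOS2}. To our knowledge its Hodge numbers have not appeared in the literature for any $n \geq 3$. In \cite[Example 2.4]{FMOS1} they raise the problem of extracting its invariants from a degeneration to the symmetric power of a K3 surface. The limit has many components, and they note that even connectedness is not visible from it.

In this paper we compute the weight spectral sequence of this degeneration. We obtain the full Hodge diamond in every dimension, together with the Hodge--Deligne numbers of the limit and the order of nilpotency of the monodromy.

\subsection{The involutions}
Let $X$ be a projective manifold of $\mathrm{K3}^{[n]}$-type, and let $h$ be an ample class with $(h,h)=2$ and $(h,H^2(X,\BZ))=\BZ$. There is a unique involution $\tau$ of $X$ which acts on $H^2(X,\BZ)$ by
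\[ x \mapsto -x+(x,h)h . \]
We call it the \emph{O'Grady involution}. For each $n$ the pairs $(X,\tau)$ form a single deformation class \cite[Section 1.3]{FMOS1}.

We work slightly more generally. Let $S$ be a K3 surface with an antisymplectic involution $\iota$ whose fixed locus is a connected curve $C$ of genus $g \geq 2$. For $n \geq 2$ write
\[ H^2(S^{[n]},\BZ)=H^2(S,\BZ)\oplus\BZ\delta, \]
where $2\delta$ is the exceptional divisor of the Hilbert--Chow map $S^{[n]} \to S^{(n)}$. The pair $(S^{(n)},\iota^{(n)})$ has a smoothing $(X_s,\tau_s)$ over a disc such that
\[ \tau_s^{\ast}=\iota^{\ast}\oplus(-1), \]
see Section~\ref{Section_construction}. We let $F_n$ be the fixed locus of $\tau_s$ for $s \neq 0$. It is a projective manifold of dimension $n$. We also set $F_1=C$ and let $F_0$ be a point.

If $S$ is a double plane, then $g=10$ and $\tau_s$ is the O'Grady involution. The sign on $\delta$ is essential. For $n\geq 3$ the involution $\tau_s$ acts non-trivially on the discriminant group, so it is not a deformation of $\iota^{[n]}$. Polarizations of divisibility $2$ do not arise in this way and are not treated here.

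\subsection{Hodge numbers outside the middle degree}
In the products below, a factor containing signs $\pm$ stands for the product over all choices of these signs. Define
\[
\mathsf{M}(u,t)=\prod_{m\geq 1}\frac{1}{(1-t^{4m-2})^{11-g}\,(1-t^{4m})^{11+g}\,(1-u^{\pm 2}t^{4m})} .
\]

\begin{thm}\label{Theorem1}
For every $e \geq 1$,
\[
\sum_{n\geq 0}\ \sum_{p+q=n-e} h^{p,q}(F_n)\,u^{p-q}t^n
=\mathsf{M}(u,t)\sum_{k\geq 0}(-1)^k\,t^{(g+1)k(k+1)+(2k+1)e}.
\]
\end{thm}

In particular $F_n$ has no odd cohomology outside degree $n$, and it has no holomorphic $p$-forms for $0<p<n$. Taking $e=n$ recovers the connectedness theorem of \cite{FMOS1} in divisibility $1$.

\subsection{The limit mixed Hodge structure}
Let $\Hlim^i(F_n)$ be the limit mixed Hodge structure as $s\to 0$, and let $N$ be the logarithm of the unipotent part of the monodromy. We record the Hodge--Deligne numbers in
\[
\mathsf{E}_n(u,v)=\sum_{i,p,q}(-1)^i\,h^{p,q}\big(\Hlim^i(F_n)\big)\,u^{p-q}v^{p+q-n}.
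\]

\begin{thm}\label{Theorem2}
For $i\neq n$ the Hodge structure $\Hlim^i(F_n)$ is pure of weight $i$. Moreover,
\begin{multline*}
\sum_{n\geq 0}\mathsf{E}_n(u,v)\,t^n
=\prod_{m\geq 1}\frac{(1-u^{\pm1}t^{2m-1})^g}{(1-v^{\pm1}t^{2m-1})\,(1-u^{\pm1}v^{\pm1}t^{4m-2})^g}\\
\times\prod_{m\geq 1}\frac{1}{(1-t^{4m-2})^{9-g}\,(1-t^{4m})^{9+g}\,(1-u^{\pm2}t^{4m})}.
\end{multline*}
\end{thm}

Theorems~\ref{Theorem1} and~\ref{Theorem2} determine the Hodge--Deligne numbers of $\Hlim^n(F_n)$ by subtraction. The limit Hodge filtration has the same dimensions as that of a smooth fiber, so setting $v=u$ completes the Hodge diamond.

\begin{cor}\label{Corollary1}
All Hodge numbers of $F_n$ are determined by Theorem~\ref{Theorem1}, Poincar\'e duality, and the equality
\[ \sum_{p,q}(-1)^{p+q}h^{p,q}(F_n)\,u^{2p-n}=\mathsf{E}_n(u,u). \]
\end{cor}

For the O'Grady involution the middle rows in low dimension are as follows. The first agrees with the known invariants of the EPW surface.
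\[
\begin{array}{c|c}
n & h^{n,0},\ h^{n-1,1},\ \ldots,\ h^{0,n}\\ \hline
2 & 45,\ 100,\ 45\\
3 & 175,\ 595,\ 595,\ 175\\
4 & 540,\ 2521,\ 4026,\ 2521,\ 540\\
5 & 1462,\ 8600,\ 19106,\ 19106,\ 8600,\ 1462
\end{array}
\]
Below the middle we have $h^{1,1}=1$ for $n\geq 3$, and $(h^{3,1},h^{2,2})=(1,22)$ for $n\geq 5$. The term $k=1$ of Theorem~\ref{Theorem1} first contributes when $n=25$.

\subsection{Monodromy}
The family $X_s$ can be filled in smoothly by $S^{[n]}$, so its cohomology has no monodromy. The fixed loci behave differently.

\begin{thm}\label{Theorem3}
Let $n \geq 2$ and $k=\lfloor (n-1)/2\rfloor$. On $\Hlim^n(F_n)$ we have
\[ N^k\neq 0 \quad\text{and}\quad N^{k+1}=0 . \]
If $n\geq 3$ and $s$ is very general, then $H^n(F_n,\BQ)$ is not a Hodge substructure of any direct sum of Tate twists of tensor powers of $H^{\ast}(X_s,\BQ)$.
\end{thm}

\subsection{Idea of the proof}
Locally the smoothing of $S^{(n)}$ is a product of Calogero--Moser families. This identifies the first page of the weight spectral sequence, summed over all $n$, with a free graded-commutative algebra $K$ built from $H^{\ast}(C)$ and $H^{\ast}(S)$. The differential splits and joins points. We determine it up to constants and prove that no constant vanishes.

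After removing acyclic factors, only one sequence of generators $p_1,p_3,p_5,\ldots$ lies above the middle degree. We invert $p_1$, divide by the original complex, invert $p_3$, and continue. Each localized complex is computed by a Koszul argument, and the $k$-th one gives the $k$-th term of Theorem~\ref{Theorem1}. In the product of Theorem~\ref{Theorem2} this term corresponds to the simple pole at $v=t^{-(2k+1)}$. A separate vanishing result shows that the process leaves no remainder.

The description of the first page follows the method of G\"ottsche and Soergel for Hilbert schemes \cite{GS}. The complex $K$ resembles the Chevalley--Eilenberg models of configuration spaces \cite{Kn}. The idea of studying the failure of one stabilization map by means of a second one appears in \cite{GKR}.

\subsection{Plan of the paper}
Section~\ref{Section_degeneration} constructs the degeneration and its local charts. Section~\ref{Section_nearby} describes the complex $K$, and Section~\ref{Section_complex} computes its localizations. The theorems are proved in Section~\ref{Section_proofs}.

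\subsection{Conventions}
We work over $\BC$ in the analytic topology. Sheaves and cohomology have rational coefficients in Sections~\ref{Section_degeneration} and~\ref{Section_nearby}. From Section~\ref{Section_complex} on we extend scalars to $\BC$ unless stated otherwise. Tate twists are omitted. We write $H^{\ast}(S)^{\pm}$ for the eigenspaces of $\iota^{\ast}$. By the Lefschetz fixed point formula and adjunction,
\[ \dim H^2(S)^{\pm}=11\mp g, \qquad [C]^2=2g-2 . \]

\section{The degeneration}\label{Section_degeneration}

\subsection{Construction}\label{Section_construction}
We follow \cite[Section 2]{FMOS1}. Let $n \geq 2$. By \cite[Thm 2.2]{Nam} the Hilbert--Chow map extends to a morphism of Kuranishi families over a finite map
\[ \mathrm{Def}(S^{[n]})\to\mathrm{Def}(S^{(n)}). \]
By \cite[Thm 1.4]{Mar} this map is a double cover, whose covering involution acts on periods as the reflection in $\delta$. The morphism of families is an isomorphism on fibers away from the ramification divisor.

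Let $\sigma$ be a symplectic form on $S$. Choose $c \in \BC$ such that
\[ \sigma_s=\sigma+s\delta+cs^2\bar\sigma \]
is isotropic for all $s$. These periods define a map from a small disc $\BD$ to $\mathrm{Def}(S^{[n]})$. Pulling back both families gives
\[ \widetilde\CX\xrightarrow{\ \rho\ }\CX\longrightarrow\BD . \]
Here $\widetilde\CX$ is smooth over $\BD$ and has a relative symplectic form of class $\sigma_s$. The map $\rho$ is the Hilbert--Chow map over $0$ and an isomorphism elsewhere. An invariant ample class on $S$ is orthogonal to all $\sigma_s$, so it defines a line bundle on $\widetilde\CX$. Since $S^{(n)}$ has rational singularities, this bundle descends to $\CX$. Hence $\CX$ is projective over $\BD$ after shrinking.

We have $\iota^{[n]\ast}\sigma_s=-\sigma_{-s}$. Therefore $\iota^{[n]}$ extends to an automorphism of $\widetilde\CX$ covering $s\mapsto -s$, and this automorphism descends to $\CX$. Since $\CX$ is pulled back from $\BD/\pm$, it has a second automorphism covering $s\mapsto -s$, which is the identity on the central fiber. Let $\tau$ be the composition of the two. It is an automorphism over $\BD$ with $\tau_0=\iota^{(n)}$.

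For $s\neq 0$ the isometry $\tau_s^{\ast}$ restricts to $\iota^{\ast}$ on $H^2(S)$ and preserves the line spanned by $\sigma_s$. Hence $\tau_s^{\ast}\delta=-\delta$. Automorphisms of manifolds of $\mathrm{K3}^{[n]}$-type act faithfully on $H^2$, so $\tau$ is an involution.

\subsection{Calogero--Moser families}
Let $\CC_m\to\BC$ be the affine quotient by $\mathrm{GL}_m$ of
\[
\big\{(A,B,I,J,s)\in \mathrm{End}(\BC^m)^2\times\BC^m\times(\BC^m)^{\ast}\times\BC \ \big|\ [A,B]+IJ=\kappa_m s\big\},
\]
where $\kappa_m$ is a non-zero constant. We use the following standard facts \cite{GG, Nak, Wil}. The family $\CC_m$ is flat, its central fiber is $(\BC^2)^{(m)}$, and its other fibers are smooth. Requiring $I$ to be cyclic gives a simultaneous symplectic resolution with central fiber $(\BC^2)^{[m]}$. By the Duistermaat--Heckman formula, the class of the symplectic form is a non-zero constant times $s\delta$. For $m\geq 2$ we choose $\kappa_m$ so that this class is $s\delta$, and we set $\kappa_1=1$.

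The group $\mathrm{SL}_2\ltimes\BC^2$ acts on $\CC_m$ through the pair $(A,B)$. There is also a scaling action of $\BC^{\ast}$, for which $A,B,I,J$ have \emph{order} $1$ and $s$ has order $2$. The Poisson bracket has order $-2$. The involution
\[ \theta(A,B,I,J,s)=(A^T,-B^T,J^T,I^T,s) \]
commutes with scaling. On the central fiber it is induced by $(x_1,x_2)\mapsto(x_1,-x_2)$.

\begin{lemma}\label{Lemma_local}
Let $Z_m$ be the fixed locus of $\theta$ in a smooth fiber $M$ of $\CC_m$.
\begin{enumerate}
\item We have $\dim H^{m-1}(Z_m)\leq 1$.
\item We have $1+\sum_{m\geq1}\chi(Z_m)t^m=\prod_{l\text{ odd}}(1+t^l)$.
\item The space $H^{2m-2}(M)$ is a line, on which $\theta$ acts by $(-1)^{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use hyperk\"ahler rotation as in \cite{Wil}. Set
\[ \mu_1=[A,B]+IJ,\qquad \mu_2=[A,A^{\ast}]+[B,B^{\ast}]+II^{\ast}-J^{\ast}J . \]
By scaling and the Kempf--Ness theorem, $M=\{\mu_1=1,\ \mu_2=0\}/\mathrm{U}(m)$. Under the substitution
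\[ \sqrt2\,(A',B',I',J')=(A+B^{\ast},\ B-A^{\ast},\ I+J^{\ast},\ J-I^{\ast}) \]
we have $2\mu_1'=\mu_1-\mu_1^{\ast}-\mu_2$ and $\mu_2'=\mu_1+\mu_1^{\ast}$. The equations become $\mu_1'=0$ and $\mu_2'=2$, so $M$ is homeomorphic to $(\BC^2)^{[m]}$ by \cite[Thm 3.24]{Nak}. The involution $\theta$ becomes
\[ (A',B',I',J')\mapsto(-\bar B',-\bar A',\bar I',-\bar J'), \]
which is induced by a linear real structure on $\BC^2$.

Thus $Z_m$ is homeomorphic to the real locus of the Hilbert scheme of the plane. By scaling, it has the cohomology of the real punctual Hilbert scheme. The latter has one cell of dimension $m-\ell(\lambda)$ for each partition $\lambda$ of $m$ with $\ell(\lambda)$ parts \cite{ES}. This gives (1). It also gives the series $\prod_{l\geq 1}(1+(-t)^l)^{-1}$ for the Euler characteristics, as in \cite{KR}, and (2) follows from Euler's identity. Finally, the complex punctual Hilbert scheme is irreducible of dimension $m-1$, and conjugation multiplies its fundamental class by $(-1)^{m-1}$.
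\end{proof}

\subsection{Charts}
Let $Y\subset S^{(n)}$ be the fixed locus of $\iota^{(n)}$. A point of $Y$ is a cycle
\[ \cy=\sum_i\lambda_iP_i+\sum_j\mu_j(Q_j+\iota Q_j), \qquad P_i\in C,\quad Q_j\in S\setminus C, \]
with all points distinct. The pair of partitions $\pi=(\lambda,\mu)$ is the \emph{type} of $\cy$. The cycles of type $\pi$ form a stratum $Y_\pi$ of dimension $d_\pi=\ell(\lambda)+2\ell(\mu)$. A \emph{marking} of $\cy$ is a choice of the ordered tuple $(P_i,Q_j)$.

The \emph{model} of type $\pi$ is the fiber product over $\BC$ of the following \emph{blocks}:
\begin{itemize}
\item for each $i$, the family $\CC_{\lambda_i}$ with the involution $\theta$;
\item for each $j$, the family $\CC_{\mu_j}\times_{\BC}\CC_{\mu_j}$ with the involution $(P,Q)\mapsto(\theta Q,\theta P)$.
\end{itemize}
We identify the fixed locus of a block of the second kind with its first factor. The diagonal torus of $\mathrm{SL}_2$ acts on each block of the first kind. The group $\mathrm{SL}_2$ acts on each block of the second kind by $(\gamma,\theta\gamma\theta)$. Let $G$ be the product of these groups. It is connected and commutes with the involution.

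Near each point of $\cy$ there are centered Darboux coordinates in which $\iota$ reads $(x_1,x_2)\mapsto(x_1,-x_2)$. We call such coordinates \emph{adapted}.

\begin{defn}
A \emph{chart} at a marked point $\cy$ is an isomorphism over $\BD$ from the germ $(\CX,\cy)$ to the germ of the model at its origin. It is required to commute with the involutions, and to be induced on the central fiber by adapted coordinates.
\end{defn}

The next two lemmas also hold, with the same proofs, when $(S,\CX)$ is replaced by $(\BC^2,\CC_n)$.

\begin{lemma}\label{Lemma_chart}
Every marked point has a chart.
\end{lemma}

\begin{proof}
Choose disjoint adapted coordinate balls around the points of $\cy$. They define a contractible Stein neighborhood $U$ of $\cy$ in $S^{(n)}$. Its preimage $\widetilde U\subset S^{[n]}$ satisfies $H^i(\widetilde U,\CO)=0$ for $i>0$. The family $\widetilde\CX$ and the resolution of the model give two formal symplectic deformations of $\widetilde U$. Classes from $H^2(S)$ vanish on $\widetilde U$, so both deformations have period $s\delta$.

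We compare them by the argument of \cite{KV}. By the Darboux theorem, a symplectic isomorphism modulo $s^l$ lifts locally modulo $s^{l+1}$. The local lifts form a torsor under the sheaf $\CO/\BC$ of symplectic vector fields. The class of this torsor in $H^1(\widetilde U,\CO/\BC)=H^2(\widetilde U,\BC)$ is the $s^l$-coefficient of the difference of the periods, and hence vanishes. So the deformations are isomorphic. Passing to functions gives a formal isomorphism of the two germs over $\BC[[s]]$, which is the prescribed one modulo $s$.

Use it to regard $\tau$ and the involution $\tau'$ of the model as automorphisms of one complete ring. Then $\gamma=\tau'\tau$ is the identity modulo $s$, so it has a unique square root with the same property. From $\tau\gamma\tau=\gamma^{-1}$ we get $\tau'=\gamma^{1/2}\tau\gamma^{-1/2}$. We may therefore assume that the formal isomorphism is equivariant.

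Embed both germs equivariantly in linear representations. Write the isomorphism as $\varphi_0+s\varphi_1$, where $\varphi_0$ is a convergent equivariant lift of its reduction modulo $s$. By the equivariant form of Artin approximation \cite{BM}, we may replace $\varphi_1$ by a convergent equivariant series. The resulting morphism is an isomorphism modulo $s$, and hence an isomorphism by flatness.
\end{proof}

\begin{lemma}\label{Lemma_isotopy}
Let $\varphi$ be the automorphism of the germ of the model which relates two charts at the same marked point. The conjugates $\varphi_r=r^{-1}\circ\varphi\circ r$ by scaling, $0<|r|\leq 1$, extend holomorphically to $r=0$ with limit in $G$.
\end{lemma}

\begin{proof}
On the central fiber $\varphi$ is induced by germs of symplectic automorphisms of $(\BC^2,0)$. After composing with an element of $G$ we may assume they are tangent to the identity. Formally they are then flows of Hamiltonians of order $\geq 3$. So there is a formal function $f$ of order $\geq 3$ on the model such that
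\[ \varphi^{\ast}=\exp(\{f,\cdot\})\circ\exp(sD) \]
for a continuous $\BC[[s]]$-linear derivation $D$.

Every non-zero homogeneous component of $D$ has order $\geq -1$. Indeed, after division by a power of $s$ it induces a non-zero derivation of the central fiber. The central fiber is a quotient of $\BC^{2n}$ by a finite group acting freely in codimension one, so this derivation lifts to a polynomial vector field on $\BC^{2n}$.

It follows that $\varphi^{\ast}-\mathrm{id}$ strictly raises the order. Hence $\varphi_r$ extends to $r=0$ by the identity.
\end{proof}

\section{Nearby cycles}\label{Section_nearby}

\subsection{The weight spectral sequence}
Let $\Psi$ be the complex of nearby cycles of the constant sheaf $\BQ$ for the family $\CX^{\tau}\to\BD$. Then $\Psi[n]$ is a perverse sheaf on $Y$ with a nilpotent endomorphism $N$. Let $\gr\Psi=\bigoplus_\nu\gr_\nu\Psi$ be the graded object of the monodromy filtration centered at $0$. Let
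\[ \epsilon:\gr_\nu\Psi\to\gr_{\nu-1}\Psi[1] \]
be the extension classes. They induce a differential $d$ on
\[ K_n=H^{\ast}(Y,\gr\Psi), \]
which raises the degree by $1$ and lowers $\nu$ by $1$. We use the following results of Saito, see \cite[Sections 5.2, 5.3]{Sai1} and \cite{Sai2}.
\begin{enumerate}
\item[(S1)] The perverse sheaf $\Psi[n]$ underlies a mixed Hodge module, and $\gr_\nu\Psi[n]$ is its graded piece of weight $n+\nu$. This piece is polarizable, hence semisimple.
\item[(S2)] Poincar\'e duality on the fibers induces a self-duality of $\Psi[n]$ for which $N$ is skew. Up to an overall sign, it polarizes the kernel of $N:\gr_0\Psi[n]\to\gr_{-2}\Psi[n]$.
\item[(S3)] The part of $H(K_n,d)$ of degree $i$ and index $\nu$ is isomorphic to $\gr^W_{i+\nu}\Hlim^i(F_n)$ as a Hodge structure. For $\nu\geq 0$ the map $N^\nu$ identifies it with the part of degree $i$ and index $-\nu$.
\end{enumerate}
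We set $K=\bigoplus_{n\geq 0}K_n$, with $K_0=\BQ$ and $K_1=H^{\ast}(C)$. We call $n$ the \emph{length}.

\subsection{The graded pieces}
Let $\Psi_m$ be the nearby cycles of $\CC_m^{\theta}\to\BC$. The complex $\gr\Psi_m[m]$ is perverse and invariant under translation of $A$. Hence the stalk of $\gr\Psi_m$ at the origin lies in degrees $\leq m-1$. Define
\[ V_m=\mathcal{H}^{m-1}(\gr\Psi_m)_0 . \]
This space is graded by $\nu$, and its parts of index $\nu$ and $-\nu$ are isomorphic.

The nearby cycles of $\CC_m \to \BC$ itself are the direct image of $\BQ$ under the Hilbert--Chow map, with $N=0$. Let $\Lambda_m$ be their top stalk cohomology at the origin. It is the line of Lemma~\ref{Lemma_local}(3).

For a type $\pi=(\lambda,\mu)$ define
\[ W_\pi=C^{\ell(\lambda)}\times S^{\ell(\mu)},\qquad
H_\pi=\bigotimes_iV_{\lambda_i}[1-\lambda_i]\otimes\bigotimes_j\Lambda_{\mu_j}[2-2\mu_j]. \]
Let $f_\pi:W_\pi\to Y$ be the finite map which sends a tuple to its cycle. The marked points of type $\pi$ form an open subset of $W_\pi$, which is a Galois cover of $Y_\pi$. The Galois group $\Gamma_\pi$ is generated by permutations of equal parts and by $\iota$ on each factor $S$. On $H_\pi$ we let the permutations act with Koszul signs, and we let $\iota$ act on $\Lambda_m$ by $(-1)^{m-1}$.

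\begin{lemma}\label{Lemma_decomposition}
We have $\gr\Psi\cong\bigoplus_\pi\big(H_\pi\otimes f_{\pi\ast}\BQ\big)^{\Gamma_\pi}$. The same holds for $\Psi_n$, with $(S,C)$ replaced by $(\BC^2,\BC)$.
\end{lemma}

\begin{proof}
The Milnor fibers of a fiber product over the disc are the products of the Milnor fibers of the factors. So a chart identifies $\Psi$ with the external product of the nearby cycles of the blocks. Under this identification $N$ is the sum of the operators of the factors, and the monodromy filtration is the product filtration.

Each factor is invariant under translations. Hence $\gr\Psi$ is constructible with respect to the strata $Y_\pi$. By (S1) it is the sum of the intersection complexes of the local systems
\[ \mathcal{H}^{n-d_\pi}(\gr\Psi)|_{Y_\pi}. \]
A chart at a marked point identifies the fiber of this local system with $H_\pi$.

The identification does not depend on the chart. Indeed, by Lemma~\ref{Lemma_isotopy} and since $G$ is connected, a change of chart is joined to the identity through automorphisms of the germ, so it acts trivially on the stalk at the origin. Composing a chart with translations shows that the identification is locally constant in the marked point. Reordering the marking permutes the blocks. Replacing $Q_j$ by $\iota Q_j$ acts as $\theta$ on the fixed locus of the corresponding block.

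By Lemma~\ref{Lemma_local}(3), the local system is therefore the one associated with the representation $H_\pi$ of $\Gamma_\pi$. Since $W_\pi$ is smooth and $f_\pi$ is finite, its intersection complex is as stated.
\end{proof}

From now on the letters $a,a'$ denote positive odd integers, and $b$ denotes a positive integer congruent to $2$ modulo $4$.

\begin{lemma}\label{Lemma_multiplicities}
The space $V_a$ is a line of index $\nu=0$. The space $V_b$ is the sum of two lines $V_b^{\pm}$ of index $\nu=\pm1$. If $4$ divides $m$, then $V_m=0$.

For $\Psi_b$, the class $\epsilon$ has a non-zero component from a summand with $2$-dimensional support to the summand given by $V_b^-$.
\end{lemma}

\begin{proof}
By scaling, the stalk cohomology of $\Psi_m$ at the origin is $H^{\ast}(Z_m)$. By Lemma~\ref{Lemma_decomposition}, the sum over $m$ of the stalks of $\gr\Psi_m$ at the origin is a free graded-commutative algebra. It is generated by all $V_m$, in length $m$ and degree $m-1$, and by the $\Lambda_a$, in length $2a$ and degree $2a-2$. Lemma~\ref{Lemma_local}(2) gives
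\[ \prod_m(1-t^m)^{(-1)^m\dim V_m}\prod_a\frac{1}{1-t^{2a}}=\prod_a\frac{1-t^{2a}}{1-t^a}. \]
This determines the dimensions. By symmetry the line $V_a$ has index $0$.

Consider the spectral sequence from the stalk of $\gr\Psi_b$ to $H^{\ast}(Z_b)$. Its first page is $V_b$ in degree $b-1$ and zero in higher degrees. In degree $b-2$ it is spanned by $\Lambda_{b/2}$ and the products $V_aV_{b-a}$, all of index $0$. By Lemma~\ref{Lemma_local}(1) some differential into $V_b$ is non-zero. Differentials lower $\nu$, so $V_b$ has a part of negative index. Since $V_b$ is a $2$-dimensional graded space on which $N^{\nu}$ identifies the indices $\pm\nu$, its indices are $\pm 1$. The non-zero differential then lowers $\nu$ by exactly $1$, so it is induced by $\epsilon$.
\end{proof}

Choose a basis of each of the lines $V_a$, $V_b^\pm$ and $\Lambda_m$. By Lemmas~\ref{Lemma_decomposition} and~\ref{Lemma_multiplicities}, the space $K$ is the free graded-commutative algebra on the following generators, which depend linearly on $\alpha$ and $\beta$.
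\[
\begin{array}{l|l|c|c|c}
\text{generator} & \text{class} & \text{length} & \text{degree} & \nu\\ \hline
x_a(\alpha) & \alpha\in H^{\ast}(C) & a & a-1+|\alpha| & 0\\
y_b^{\pm}(\alpha) & \alpha\in H^{\ast}(C) & b & b-1+|\alpha| & \pm1\\
z_b(\beta) & \beta\in H^{\ast}(S)^+ & b & b-2+|\beta| & 0\\
z_{4m}(\beta) & \beta\in H^{2}(S)^- & 4m & 4m & 0
\end{array}
\]
The product adds lengths and is unrelated to the cup product.

\subsection{The differential}
Let $i_C:C\to S$ be the inclusion and $\Delta:C\to C\times C$ the diagonal. If $\Delta_{\ast}\alpha=\sum\alpha'\otimes\alpha''$, we write $x_ax_{a'}(\Delta_{\ast}\alpha)$ for $\sum x_a(\alpha')x_{a'}(\alpha'')$, and similarly for other pairs of generators. Koszul signs are understood throughout.

\begin{prop}\label{Prop_differential}
We have $d=d'+d''$. The operator $d'$ is the derivation given by
\begin{align*}
d'y_b^+(\alpha)&=\sG_b\,z_b(i_{C\ast}\alpha)+\sum_{a+a'=b}\sA_{a,a'}\,x_ax_{a'}(\Delta_{\ast}\alpha),\\
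d'x_{a'}(\alpha)&=\sum_{a+b=a'}\sB_{a,b}\,x_ay_b^-(\Delta_{\ast}\alpha),\\
d'z_b(\beta)&=\sG'_b\,y_b^-(i_C^{\ast}\beta),
\end{align*}
and by zero on the other generators. The operator $d''$ acts on a monomial by replacing one pair of factors, in all possible ways, according to
\begin{align*}
x_a(\alpha)\,x_{a'}(\alpha')&\longmapsto\sA'_{a,a'}\,y^-_{a+a'}(\alpha\alpha') \qquad (a+a'\equiv 2 \bmod 4),\\
x_a(\alpha)\,y_b^+(\alpha')&\longmapsto\sB'_{a,b}\,x_{a+b}(\alpha\alpha').
\end{align*}
The constants are rational, and $\sA$ and $\sA'$ are symmetric.
\end{prop}

\begin{proof}
The parity of $\nu$ is constant on $H_\pi$, so $\epsilon$ has no component from a type to itself. For $\pi\neq\pi'$ we have by \cite[Lemma 8.6.1]{CG}
\[
\mathrm{Ext}^1\big(f_{\pi\ast}\BQ[d_\pi],f_{\pi'\ast}\BQ[d_{\pi'}]\big)=H^{\mathrm{BM}}_{d_\pi+d_{\pi'}-1}(W_\pi\times_YW_{\pi'}),
\]
and a class acts on cohomology as a correspondence. For dimension reasons this group vanishes unless one stratum has codimension one in the closure of the other. In that case it is spanned by the components of the fiber product which dominate the smaller stratum.

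A stratum of codimension one is reached in two ways. Either two points on $C$ collide, or a pair $Q+\iota Q$ moves onto $C$. Up to the Galois groups, the corresponding components are the graphs of $\Delta\times\mathrm{id}$ and of $i_C\times\mathrm{id}$. They act by pullback in one direction and by pushforward in the other.

The coefficient of a component is a linear map between $H_\pi$ and $H_{\pi'}$, which can be computed in a chart at a point of the smaller stratum. There $\epsilon$ is the sum of the extension classes of the blocks. Composing this chart with charts of the blocks gives charts at nearby points of the larger stratum. Hence the coefficient is the one for the single block which is split, tensored with the identity on all other factors. In particular it does not depend on $n$.

By Lemma~\ref{Lemma_multiplicities}, the only maps of this kind which lower $\nu$ by $1$ are
\[
V_b^+\to\Lambda_{b/2}\to V_b^-,\qquad
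V_{a+a'}^+\to V_a\otimes V_{a'}\to V_{a+a'}^-,
\]
\[ V_a\otimes V_b^+\to V_{a+b}\to V_a\otimes V_b^-. \]
Identifying a monomial with the sum of all its permutations, we obtain the stated formulas.
\end{proof}

\begin{prop}\label{Prop_constants}
All constants in Proposition~\ref{Prop_differential} are non-zero.
\end{prop}

\begin{proof}
\textbf{Step 1.} By (S2), the space $K_n$ has a perfect pairing for which $d$ is self-adjoint up to sign. Different types are orthogonal, and index $\nu$ is paired with index $-\nu$. Hence a primed constant vanishes if and only if the corresponding unprimed constant does.

\vspace{5pt}
\noindent\textbf{Step 2.} We show that for each $b$ we have $\sG_b\neq0$, and $\sA_{a,b-a}\neq0$ for some $a$.

Since $d^2=0$, the class $d\,y_b^+(1)$ has square zero. Its components lie in the summands of $\gr\Psi$ with $2$-dimensional support. These have rank one and are killed by $N$. By (S2), up to one common sign, the pairing on each of them is a positive multiple of the intersection form of $S$ or of $C\times C$. Since $[C]^2=2g-2$ and $[\Delta]^2=2-2g$, we find
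\[ (2g-2)\Big(c_0\,\sG_b^2-\sum_{a\leq b/2}c_a\,\sA_{a,b-a}^2\Big)=0 \]
with $c_0$ and all $c_a$ positive. By Step 1 and the last claim of Lemma~\ref{Lemma_multiplicities}, at least one term is non-zero. The claim follows.

\vspace{5pt}
\noindent\textbf{Step 3.} The coefficient of $x_a(\pt)y_b^-(1)$ in $d^2\big(x_a(1)y_b^+(1)\big)=0$ gives
\begin{equation}\label{relation1}
\sB_{a,b}\sB'_{a,b}=
\begin{cases}
\pm2\,\sA_{a,b-a}\sA'_{a,b-a} & \text{if } a<b,\\
\pm\,\sB_{a-b,b}\sB'_{a-b,b} & \text{if } a>b.
\end{cases}
\end{equation}
For $b\neq 2$, the coefficient of $x_{a+b+2}(1)$ in $d^2\big(x_a(1)y_b^+(1)y_2^+(1)\big)=0$ gives
\begin{equation}\label{relation2}
\sB'_{a,b}\,\sB'_{a+b,2}=\pm\,\sB'_{a,2}\,\sB'_{a+2,b}.
\end{equation}
By Step 2 we have $\sA_{1,1}\neq0$, so \eqref{relation1} shows $\sB_{a,2}\neq0$ for all $a$. Let $b>2$. By Step 2 and \eqref{relation1} some $\sB_{a,b}$ is non-zero. By \eqref{relation2} all of them are. Using \eqref{relation1} again, all $\sA_{a,b-a}$ are non-zero.
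\end{proof}

\subsection{Hodge structures}
By the \emph{Hodge grading} of a Hodge structure we mean the grading of its complexification by $p-q$.

\begin{lemma}\label{Lemma_Hodge}
The Hodge grading on $K\otimes\BC$ is the one induced by the Hodge gradings of the classes $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
By (S1), the local system of type $\pi$ underlies a sum of polarizable variations of Hodge structure. It becomes trivial on a Zariski open subset of $W_\pi$, so these variations are constant there. We must show that the resulting Hodge structure on $H_\pi$ is a sum of Tate structures.

We use induction on the number of even parts of $\lambda$. If there are none, then $H_\pi$ is a line. Otherwise we may assume $\lambda$ has a part $b$. Let $\pi'$ be obtained by deleting it and adding the part $b/2$ to $\mu$. Since $\sG_b$ and $\sG_b'$ are non-zero, the coefficients of $\epsilon$ form an exact sequence
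\[ 0\to H_{\pi'}\to H_\pi\to H_{\pi'}\to0 . \]
The class $\epsilon$ comes from extensions of mixed Hodge modules, so both maps are morphisms of Hodge structures up to Tate twist. The claim follows.
\end{proof}

\section{The complex $K$}\label{Section_complex}

\subsection{Overview}
We define the \emph{excess} $e$ of a class to be its degree minus its length. Then $K$ is graded by the \emph{tridegree} $(n,e,\nu)$, and $d$ has tridegree $(0,1,-1)$. The middle cohomology of $F_n$ corresponds to $e=0$. Our aim is to compute the cohomology for $e>0$.

All complexes below are finite-dimensional in each tridegree. Suppose such a complex has an auxiliary grading, and $d$ is the sum of an operator $d_{\mathrm{top}}$ and of terms of smaller auxiliary degree. Then there is a convergent spectral sequence from $H(d_{\mathrm{top}})$ to $H(d)$ whose differentials have tridegree $(0,1,-1)$. We will use this repeatedly.

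\subsection{Removing acyclic factors}
Choose a symplectic basis $\gamma_1,\ldots,\gamma_{2g}$ of $H^1(C)$ consisting of classes of type $(1,0)$ or $(0,1)$. Let $r^{\ast}$ be the index with $\gamma_r\gamma_{r^\ast}=\pm\pt$. We use the following names.
\[
\begin{array}{c|cccccc}
 & p_a & q_a & \xi_a^r & w_b & \eta_b^r & \zeta_b^r\\ \hline
\text{generator} & x_a(\pt) & x_a(1) & x_a(\gamma_r) & y_b^+(1) & y_b^+(\gamma_r) & y_b^-(\gamma_r)\\
e & 1 & -1 & 0 & -1 & 0 & 0\\
\nu & 0 & 0 & 0 & 1 & 1 & -1
\end{array}
\]
The length of each variable is its subscript. Let
\[ K^0=\BC[p_a,q_a,\eta_b^r,\zeta_b^r]\otimes{\textstyle\bigwedge}[\xi_a^r,w_b]. \]
Let $R$ be the polynomial algebra generated by the $z_{4m}(\beta)$, and by the $z_b(\beta)$ with $\beta\in H^2(S)^+$ orthogonal to $[C]$. It lies in $e=\nu=0$.

\begin{lemma}\label{Lemma_reduction}
We have $H(K)\cong R\otimes H(K^0)$, compatibly with all gradings, where the differential on $K^0$ is
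\[ d=\sum_ap_aT_a+d_0. \]
Here, with $\ast$ denoting non-zero constants,
\begin{align*}
T_a={}&\sum_{b>a}\Big({\ast}\,q_{b-a}\partial_{w_b}+\sum_r{\ast}\,\xi^r_{b-a}\partial_{\eta_b^r}\Big)
+\sum_{b,r}{\ast}\,\zeta_b^r\partial_{\xi^r_{a+b}}\\
&+\sum_{b<a}\Big({\ast}\,\partial_{p_{a-b}}\partial_{w_b}+\sum_r{\ast}\,\partial_{\xi_{a-b}^{r^\ast}}\partial_{\eta_b^r}\Big),
\end{align*}
and $d_0$ is a sum of terms of the shapes
\[ \xi\xi\partial_w,\quad \xi\zeta\partial_q,\quad \zeta\partial_q\partial_\xi,\quad q\partial_q\partial_w,\quad \xi\partial_\xi\partial_w,\quad \xi\partial_q\partial_\eta . \]
\end{lemma}

\begin{proof}
Let $K'\subset K$ be the subalgebra obtained by omitting the generators $y_b^+(\pt)$ and $z_b(\pt)$. It is a subcomplex. Grade $K/K'$ by the number of factors $z_b(\pt)$. Then
\[ d_{\mathrm{top}}=\sum_b{\ast}\,z_b(\pt)\,\partial_{y_b^+(\pt)}, \]
which is acyclic on $K/K'$.

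Let $I\subset K'$ be the ideal generated by the $z_b(1)$, $z_b([C])$, $y_b^-(1)$ and $y_b^-(\pt)$. It is a subcomplex, because $d''$ never removes a factor $z$ or $y^-$. Grade $I$ by minus the number of factors $z_b(1)$ and $z_b([C])$. Since $[C]^2\neq 0$,
\[ d_{\mathrm{top}}=\sum_b\big({\ast}\,y_b^-(1)\,\partial_{z_b(1)}+{\ast}\,y_b^-(\pt)\,\partial_{z_b([C])}\big), \]
which is acyclic on $I$.

Hence $H(K)=H(K'/I)$, and $K'/I=R\otimes K^0$. The formula for $d$ follows from Propositions~\ref{Prop_differential} and~\ref{Prop_constants}, using
\begin{gather*}
\Delta_{\ast}1=1\otimes\pt+\pt\otimes1+\sum_r\pm\gamma_r\otimes\gamma_{r^\ast},\\
\Delta_{\ast}\gamma_r=\gamma_r\otimes\pt+\pt\otimes\gamma_r,\qquad
\Delta_{\ast}\pt=\pt\otimes\pt. \qedhere
\end{gather*}
\end{proof}

\subsection{Localization}
For $k\geq0$ define inductively
\begin{equation}\label{ses}
L^k=K^k[p_{2k+1}^{-1}],\qquad 0\to K^k\to L^k\to K^{k+1}\to0 .
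\end{equation}
Thus $K^k$ has a basis of monomials in which $p_1,p_3,\ldots,p_{2k-1}$ have negative exponents and all other variables have non-negative exponents. In $L^k$ the exponent of $p_{2k+1}$ is arbitrary.

The differential operator $d$ acts on these spaces by the formula of Lemma~\ref{Lemma_reduction}. Only finitely many of its terms act non-trivially on a given monomial, and the identity $d^2=0$ persists under localization. So \eqref{ses} is an exact sequence of complexes.

For the rest of this section we fix $k$, set $a=2k+1$, and let $j$ denote a positive odd integer. A monomial of excess $e$ in $L^k$ is $p_a^e$ times a monomial in
\[ p_a/p_j\ (j<a),\quad p_j/p_a\ (j>a),\quad p_aq_j,\quad p_aw_b,\quad \xi_j^r,\quad\eta_b^r,\quad\zeta_b^r . \]
These all have positive length, and there are finitely many of each length. Hence $L^k$ and $K^k$ are finite-dimensional in each tridegree.

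\begin{prop}\label{Prop_localization}
The cohomology of $L^k$ has index $\nu=0$ and Hodge grading $0$. For every $e\in\BZ$,
\[
\sum_n\dim H(L^k)_{n,e,0}\ t^n=t^{(g+1)k(k+1)+(2k+1)e}\prod_{m\geq1}\frac{1}{(1-t^{2m})(1-t^{4m})}.
\]
\end{prop}

\begin{proof}
Grade $L^k$ by the exponent of $p_a$. Then $d_{\mathrm{top}}=p_aT_a$, which has the same cohomology as $T_a$. The subscripts which occur in $T_a$ are distributed as follows:
\begin{itemize}
\item $b-a$ runs over all $j\equiv a \bmod 4$,
\item $a+b$ runs over all $j\not\equiv a \bmod 4$ with $j>a$,
\item $a-b$ runs over all $j\not\equiv a \bmod 4$ with $j<a$.
\end{itemize}
So no variable occurs in two different terms of $T_a$. The complex is therefore a tensor product of a complex with zero differential and of the following complexes, each of which has one-dimensional cohomology.
\begin{equation}\label{elementary}
\begin{array}{l|c|c}
\text{complex} & \text{differential} & \text{cohomology}\\ \hline
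\BC[q]\otimes\bigwedge[w] & q\,\partial_w & 1\\
\BC[\eta]\otimes\bigwedge[\xi] & \xi\,\partial_\eta & 1\\
\BC[\zeta]\otimes\bigwedge[\xi] & \zeta\,\partial_\xi & 1\\
\big(\BC[p^{\pm1}]/\BC[p]\big)\otimes\bigwedge[w] & \partial_p\partial_w & p^{-1}\\
\BC[\eta]\otimes\bigwedge[\xi] & \partial_\xi\partial_\eta & \xi
\end{array}
\end{equation}
Every $w$, $\eta$ and $\zeta$ occurs in one of these factors. Hence $H(d_{\mathrm{top}})$ has index $\nu=0$ and the spectral sequence degenerates.

In excess $e$, a basis of $H(d_{\mathrm{top}})$ is obtained by multiplying
\[ \Omega=p_a^e\cdot\prod_{j<a}\frac{p_a}{p_j}\cdot\prod_{\substack{j<a\\ j\not\equiv a}}\ \prod_{r=1}^{2g}\xi_j^r \]
by the monomials in
\[ p_j/p_a\ \ (j>a),\qquad p_a/p_j\ \ (j<a,\ j\equiv a),\qquad p_aq_j\ \ (j\not\equiv a), \]
where congruences are modulo $4$. All of these have Hodge grading $0$. The first family has lengths $2,4,6,\ldots$. The second has as lengths the positive multiples of $4$ below $a$, and the third the multiples of $4$ above $a$. Finally,
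\[ \sum_{j<a}(a-j)=k(k+1),\qquad \sum_{j<a,\ j\not\equiv a}j=\frac{k(k+1)}2, \]
so $\Omega$ has length $ae+(g+1)k(k+1)$.
\end{proof}

\subsection{The remainder}
The complexes $K^k$ contain elements of length $-k^2$, so they do not vanish in a fixed length as $k$ grows. We show that their cohomology does vanish in the range we need.

\begin{prop}\label{Prop_remainder}
Let $n,\omega\in\BZ$ and assume $k^2+k+(2k+1)\omega>n$. Then for all $e\geq1$,
\[ H(K^k)_{n,\ e-k,\ \omega-e+k}=0 . \]
\end{prop}

\begin{proof}
Give auxiliary degree $1$ to the $p_j$ with $j\geq a$. Give degree $-1$ to all $\xi_j^r$ and to the $\eta_b^r$ with $b<a$, and degree $0$ to all other variables. By Lemma~\ref{Lemma_reduction} the top part of $d$ has degree $3$ and equals
\[ d_{\mathrm{top}}=\sum_{j\geq a}p_j\Theta_j,\qquad
\Theta_j=\sum_{b<a}\sum_r{\ast}\,\partial_{\xi_{j-b}^{r^\ast}}\partial_{\eta_b^r}. \]
For a monomial, let $i$ be its degree in the $p_j$ with $j\geq a$, and let $l$ be its degree in the $\eta_b^r$ with $b<a$.

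\vspace{5pt}
\noindent\textbf{Step 1.} We show that $H(d_{\mathrm{top}})$ vanishes when $i\geq1$ and $l\geq1$.

We may discard the variables which do not occur in $d_{\mathrm{top}}$. The operator preserves the total length of the remaining ones, so we may also discard those whose subscript exceeds a large bound. Let $U$ be the span of the remaining $p_j$. Let $E_l$ be the tensor product of the exterior algebra on the $\xi$ and the polynomials of degree $l$ in the $\eta$. For fixed $m=i+l$ our complex has terms $\mathrm{Sym}^iU\otimes E_{m-i}$. These are the global sections of the terms with $i\geq 0$ in the complex of vector bundles
\[ \mathcal{E}^i=\CO(i)\otimes E_{m-i},\qquad i\leq m, \]
on the projective space $\mathrm{Proj}\,\mathrm{Sym}\,U$.

At a point with coordinates $(c_j)$ the differential is
\[ \sum_jc_j\Theta_j=\sum_{b<a}\sum_r D_b^r\,\partial_{\eta_b^r}, \]
where each $D_b^r$ is a linear combination of the $\partial_\xi$. Let $c_j$ be the last non-zero coordinate. The term of $D_b^r$ with the largest subscript is a non-zero multiple of the derivative in $\xi_{j-b}^{r^\ast}$. So the $D_b^r$ are linearly independent. After a linear change of the $\xi$, the last row of \eqref{elementary} shows that the fiber has cohomology only for $l=0$. Hence $\mathcal{E}^{\bullet}$ is exact at every $i<m$.

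Global sections are then exact at such an $i$ provided that $H^c(\mathcal{E}^{i-1-c})=0$ for all $c\geq1$. This holds for $i\geq1$, since the higher cohomology of a line bundle on projective space lies in the top degree $c$, and $H^c(\mathbb{P}^c,\CO(m'))=0$ for $m'\geq-c$.

\vspace{5pt}
\noindent\textbf{Step 2.} Suppose the group in the statement is non-zero. By Step 1 there is a monomial of that tridegree with $i=0$ or $l=0$.

Write its denominator as $p_1p_3\cdots p_{2k-1}$ times $c$ further factors $p_j$ with $j<a$. Let $n_q$, $n_w$ and $n_\eta$ be its total degrees in the $q$, $w$ and $\eta$. Since the excess is $e-k$, we have
\[ i=e+c+n_q+n_w\geq1 . \]
Thus $l=0$, and every $\eta$ in the monomial has length greater than $a$. Since the index is $\omega-e+k$, we have $n_w+n_\eta\geq\omega-e+k$. The length therefore satisfies
\begin{align*}
n&\geq-k^2-ac+ai+an_\eta\\
&\geq-k^2+a(e+n_w+n_\eta)\ \geq\ -k^2+(2k+1)(\omega+k).
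\end{align*}
This contradicts the assumption on $k$.
\end{proof}

\section{Proofs of the theorems}\label{Section_proofs}

\subsection{Proof of Theorem~\ref{Theorem1}}
Fix $n\geq 0$ and $\omega\in\BZ$. Let $H_k^e$ and $J_k^e$ be the cohomology of $K^k$ and of $L^k$ in tridegree $(n,e-k,\omega-e+k)$. The sequence \eqref{ses} gives a long exact sequence
\begin{equation}\label{les}
\cdots\to H_{k+1}^e\to H_k^e\to J_k^e\to H_{k+1}^{e+1}\to\cdots .
\end{equation}
By Proposition~\ref{Prop_localization}, we have $J_k^e=0$ unless $e=\omega+k$. By Proposition~\ref{Prop_remainder}, for large $k$ we have $H_k^e=0$ for all $e\geq1$. Descending induction on $k$ now shows the following for the groups $H_k^e$ with $e \geq 1$. They have Hodge grading $0$, they vanish for large $e$, and they vanish for $e<\omega+k$.

Take $k=0$ and let $\omega$ vary. We find that $H(K^0)$, and hence $H(K)$, vanishes when $e\geq1$ and $\nu>0$. By the symmetry in (S3) it also vanishes when $e\geq1$ and $\nu<0$. Therefore
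\begin{equation}\label{purity}
\Hlim^{n+e}(F_n)\text{ is pure of weight }n+e\text{ for all }e\geq1 .
\end{equation}

Now let $\omega\geq1$. Then $J_k^0=0$, so the part of \eqref{les} with $e\geq1$ is exact. The numbers $\chi_k=\sum_{e\geq1}(-1)^e\dim H_k^e$ vanish for large $k$ and satisfy
\[ \chi_k=\chi_{k+1}+(-1)^{\omega+k}\dim H(L^k)_{n,\omega,0}. \]
By \eqref{purity} only $e=\omega$ contributes to $\chi_0$. We conclude
\[ \dim H(K^0)_{n,\omega,0}=\sum_{k\geq0}(-1)^k\dim H(L^k)_{n,\omega,0}. \]

The generating series of $R$, with $u$ recording the Hodge grading, is
\[ \prod_{m\geq1}\frac{1}{(1-t^{4m-2})^{10-g}\,(1-t^{4m})^{9+g}\,(1-u^{\pm2}t^{4m})}. \]
Its product with the infinite product in Proposition~\ref{Prop_localization} is $\mathsf{M}(u,t)$. By (S3) and Lemmas~\ref{Lemma_Hodge} and~\ref{Lemma_reduction}, the right side of Theorem~\ref{Theorem1} is thus the generating series of the Hodge numbers of $\Hlim^{n+e}(F_n)$. By \eqref{purity} these equal the Hodge numbers of $H^{n+e}(F_n)$. Poincar\'e duality gives the statement in degree $n-e$. \qed

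\subsection{Proof of Theorem~\ref{Theorem2}}
Purity follows from \eqref{purity} and duality. By (S3), the series $\sum_n\mathsf{E}_nt^n$ is the graded Euler characteristic of $K$, where $u$ records the Hodge grading and $v$ records $e+\nu$. Set $[u]=u+u^{-1}$ and $[v]=v+v^{-1}$. The generators of length $a$, $b$ and $4m$ have graded Euler characteristics
\begin{align*}
a:&\qquad [v]-g[u],\\
b:&\qquad (v^2+11-g+v^{-2})-[v]\big([v]-g[u]\big)=9-g+g[u][v],\\
4m:&\qquad u^2+9+g+u^{-2}.
\end{align*}
Since $K$ is free graded-commutative, the product formula follows. \qed

\subsection{Proof of Theorem~\ref{Theorem3}}
By (S3) we must show that the largest index $\nu$ occurring in $H(K_n)$ in excess $0$ is $k$. Choose linearly independent classes $\gamma,\gamma'\in H^1(C)$ with $\gamma\gamma'=0$, which is possible since $g\geq2$.

Let $n=2k+1$. The element $y_2^+(\gamma)^kx_1(\gamma)$ has excess $0$ and index $k$. It is a cocycle by Proposition~\ref{Prop_differential}, since $x_1(\gamma)^2=0$. No element of $K_n$ has larger index, so it is not a coboundary.

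Let $n=2k+2$. In the same way $y_2^+(\gamma)^kx_1(\gamma)x_1(\gamma')$ is a cocycle of excess $0$ and index $k$. An element $f\in K_n$ of larger index is a polynomial of degree $k+1$ in the $y_2^+(\alpha)$. Suppose $df$ contains no factor $z_2$. Then $f$ involves neither $y_2^+(1)$ nor $y_2^+(\pt)$, and
\[ df=p_1\sum_r{\ast}\,\xi_1^r\,\partial f/\partial\eta_2^r . \]
This is divisible by $p_1$, and it vanishes only if $f=0$. So our cocycle is not a coboundary, and there is no cohomology of index $k+1$. This proves the first claim.

For the second, let $n\geq3$, so that $N\neq0$. Let $T_s$ be a finite direct sum of Tate twists of tensor powers of $H^{\ast}(X_s,\BQ)$. There are countably many choices of $T$. Each has trivial monodromy, because $\widetilde\CX$ is smooth over $\BD$. If $s$ is very general, every morphism of Hodge structures $H^n(F_n,\BQ)\to T_s$ remains one under parallel transport in the punctured disc. The space of these morphisms is therefore preserved by the monodromy. It carries an invariant lattice and an invariant definite form, so a power of the monodromy fixes it pointwise. If one of the morphisms were injective, this power would act trivially on $H^n(F_n,\BQ)$, contradicting $N\neq0$. \qed

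\end{document}
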